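# A short algebraic proof of the modal translation theorems for relevant logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knudstorp gave full and faithful translations of relevant logics into normal modal logics. His proof rests on relational completeness theorems on both sides of each translation. We give a self-contained proof that assumes no such theorem and uses no Sahlqvist theory. For the basic relevant logic, in each of its three languages, the hard direction reduces to one identity in a finite distributive lattice. The extensions by further axioms need only the prime filter theorem in addition.

## 1. The theorem

We write $\sim$ for relevant negation and $\neg,\supset,\equiv$ for the Boolean connectives.

**Relevant logics.** The logic $\mathbf B^+$, in the *positive* language $\{\wedge,\vee,\to\}$, has the axiom schemes

- (A1) $p\to p$
- (A2) $p\wedge q\to p$ and $p\wedge q\to q$
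- (A3) $p\to p\vee q$ and $q\to p\vee q$
- (A4) $(p\to q)\wedge(p\to r)\to(p\to q\wedge r)$
- (A5) $(p\to r)\wedge(q\to r)\to(p\vee q\to r)$
- (A6) $p\wedge(q\vee r)\to(p\wedge q)\vee(p\wedge r)$.

Its rules are modus ponens, adjunction, and *affixing*: from $\alpha\to\beta$ infer $(\gamma\to\alpha)\to(\gamma\to\beta)$ and $(\beta\to\gamma)\to(\alpha\to\gamma)$. The logic $\mathbf B^+\oplus\Phi$ adds a subset $\Phi$ of the schemes

- (A7) $(p\to q)\to((r\to p)\to(r\to q))$
- (A8) $(p\to q)\to((q\to r)\to(p\to r))$
- (A9) $(p\to q)\wedge(q\to r)\to(p\to r)$
- (A10) $p\wedge(p\to q)\to q$.

The logic $\mathbf B^+_{\circ,\mathsf t}$ adds to $\mathbf B^+$ the axiom $\mathsf t$, the rule from $\alpha$ to $\mathsf t\to\alpha$, and the two rules passing between $(\alpha\circ\beta)\to\gamma$ and $\alpha\to(\beta\to\gamma)$. The logic $\mathbf B$ further adds the scheme ${\sim}{\sim}p\to p$ and the rule from $\alpha\to{\sim}\beta$ to $\beta\to{\sim}\alpha$.

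**Modal logics.** $\mathbf K_2$ is the least normal modal logic with a binary diamond. Abbreviate $\neg\Diamond(p,\neg q)$ by $p\to q$. Every positive formula is then also a modal formula; this is the translation $\star$ of [6]. Let $\Phi^\star$ be $\Phi$ with each main arrow replaced by $\supset$.

The normal logic $\mathbf{Mod.B}^+$ has in addition a constant $\mathsf t$ and a binary diamond $\circ$. With $Cp:=\mathsf t\circ p$, its axioms are

- (M0) $((p\to q)\circ p)\supset q$ and $p\supset(q\to(p\circ q))$
- (M1) $p\supset Cp$, $\ CCp\supset Cp$, and $C\mathsf t\supset\mathsf t$
- (M2) $(Cp\circ q)\supset(p\circ q)$, $\ (p\circ Cq)\supset(p\circ q)$, and $C(p\circ q)\supset(p\circ q)$.

The normal logic $\mathbf{Mod.B}$ adds a unary box with the axioms

- (M3) $\Box p\equiv\neg\Box\neg p$ and $p\equiv\Box\Box p$
- (M4) $(\Box p\wedge Cq)\supset C(q\wedge\Box Cp)$.

**Translations.** For positive $\varphi$, obtain $\varphi^*$ by replacing each outermost implication $\alpha\to\beta$ with $\top\to(\alpha\supset\beta)$. For arbitrary $\varphi$, obtain $\varphi^\circ$ by replacing each variable $p$ with $Cp$ and each $\sim$ with $\Box\neg$.

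> **Theorem** (Knudstorp [6]). Let $\Phi$ be any subset of (A7)–(A10), and put $L=\mathbf B^+\oplus\Phi$ and $M=\mathbf K_2\oplus\Phi^\star$. For all positive formulas:
>
> **(a)** $\vdash_L\alpha\to\beta$ iff $\vdash_M\alpha\supset\beta$.
>
> **(b)** $\vdash_L\varphi$ iff $\vdash_M\varphi^*$.
>
> If instead $(L,M)$ is $(\mathbf B^+_{\circ,\mathsf t},\mathbf{Mod.B}^+)$ or $(\mathbf B,\mathbf{Mod.B})$, then for all formulas of $L$:
>
> **(c)** $\vdash_L\varphi$ iff $\vdash_M\mathsf t\supset\varphi^\circ$.

These are all the numbered translation theorems of [6]: Theorems 1.4, 1.6, 1.7, 2.5, 2.8 and Corollary 1.8.

### The previous proof, and what is new

The only earlier proof I know is that of [6]. It converts Kripke models into Routley–Meyer models and back. It therefore needs soundness and completeness of every source logic for Routley–Meyer frames, which it quotes. It also needs Kripke completeness of every target logic, which it obtains from frame correspondence and canonicity, using Sahlqvist's theorem for (c). Related conservativity results for Boolean negation were also obtained semantically [10].

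What is new here is the proof. It makes three simplifications.

1. Kripke completeness, canonicity and the correspondence theorems for the modal logics are not needed at all.
2. For $\mathbf B^+$, $\mathbf B^+_{\circ,\mathsf t}$ and $\mathbf B$, Routley–Meyer completeness is replaced by identity (6) below, which is just the distributive law. There is no canonical model, no extension lemma for theories, and no use of choice.
3. Part (b) follows from part (a) in a few lines, with no further work on models.

Sections 2–4 contain the whole proof for the basic logics. Section 5 supplies the one remaining implication when $\Phi\ne\varnothing$.

The tools have classical sources. The plan is that of McKinsey and Tarski [7] for intuitionistic logic, and the algebras are essentially those of Meyer and Routley [9]. The doubling in §3.1 is an algebraic form of the extra point in [6] and of Meyer's metavaluations [8]. Rounding a product into a finite sublattice comes from finite embeddability proofs [3, 5]. The involution in §4.3 is that of [1]. Section 5 is a pared-down form of the usual canonical frame [4, 11].

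## 2. The axioms read algebraically

A *filter* of a lattice is an upward closed subset that is closed under binary meets. It may be empty or the whole lattice.

A *relevant algebra* is a distributive lattice with an operation $\to$ and a filter $T$ such that

$$a\to(b\wedge c)=(a\to b)\wedge(a\to c),\qquad (a\vee b)\to c=(a\to c)\wedge(b\to c),\tag{1}$$

$$a\to b\in T\iff a\le b.\tag{2}$$

By (1), $\to$ is antitone in its first argument and monotone in its second. If the language contains $\mathsf t$ and $\circ$, we also require $T=\{a:\mathsf t\le a\}$ and

$$a\circ b\le c\iff a\le b\to c.\tag{3}$$

If it contains $\sim$, we require $\sim$ to be an order-reversing involution. For $L=\mathbf B^+\oplus\Phi$, we require the schemes of $\Phi$ to hold with the main arrow read as $\le$.

**Lemma.** Let $L$ be one of the relevant logics above.

(i) In a relevant algebra for $L$, every theorem of $L$ takes its values in $T$.

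(ii) The formulas modulo provable equivalence form a relevant algebra $A_L$ for $L$. In it, $\alpha\le\beta$ iff $\vdash_L\alpha\to\beta$, and $T$ consists of the theorems.

*Proof.* (i) By (2), each implicational axiom expresses one of the assumed laws, and $\mathsf t\in T$. Modus ponens and adjunction hold because $T$ is a filter. The remaining rules follow from the monotonicity properties of $\to$ and the requirements on $\mathsf t,\circ,\sim$.

(ii) The relation $\le$ is a preorder by (A1), affixing and modus ponens. Axioms (A2)–(A6), with adjunction, make the quotient a distributive lattice. Affixing makes $\to$ well defined and, with (A4) and (A5), gives (1). The theorems form a filter, and (2) holds by definition. The axiom and rules for $\mathsf t$ and $\circ$ give $T=\{a:\mathsf t\le a\}$ and (3), and (3) makes $\circ$ well defined. Contraposing ${\sim}a\le{\sim}a$ gives $a\le{\sim}{\sim}a$, so $a={\sim}{\sim}a$. If $a\le b$, then $a\le{\sim}{\sim}b$, so ${\sim}b\le{\sim}a$. ∎

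A *modal algebra* is a Boolean algebra whose diamonds preserve finite joins in each argument. For $\Diamond$, this says exactly that $\to$ satisfies (1) and $0\to a=a\to1=1$. In a modal algebra, (M0) is equivalent to (3).

From modal logic we use only the algebraic restatement of the definition of a normal logic [2, §5.2]. A modal algebra that validates the axioms of $M$ validates its theorems. The formulas modulo provable equivalence form such an algebra $A_M$, ordered by provable $\supset$. We identify formulas with their classes in $A_L$ or $A_M$.

Any ternary relation $R$ on a set $W$ makes $\mathcal P(W)$ a modal algebra satisfying (3), with

$$X\circ Y=\{z: Rxyz\text{ for some }x\in X,\ y\in Y\},\qquad Y\to Z=\{x:\{x\}\circ Y\subseteq Z\}.\tag{4}$$

## 3. From relevant theorems to modal theorems

### 3.1 Doubling: left to right in (a), and (b) from (a)

On the Boolean algebra $A_M\times\{0,1\}$, define for $u=(a,i)$ and $v=(b,j)$

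$$u\to v=\begin{cases}(a\to b,\ 1)&\text{if }u\le v,\\ (a\to b,\ 0)&\text{otherwise,}\end{cases}\qquad\qquad T=A_M\times\{1\}.$$

*This is both a relevant algebra for $L$ and a modal algebra validating $M$.*

Condition (2) and $0\to u=u\to1=1$ are immediate. The laws (1) and $\Phi$ hold in the first coordinate because they hold in $A_M$. In the second coordinate:

- (1) is the definition of meet and join;
- (A7) and (A8) are the monotonicity properties of $\to$, which follow from (1);
- (A9) is the transitivity of $\le$;
- (A10) says that $T$ is upward closed.

Evaluate formulas by $h(p)=(p,0)$, so that the first coordinate of $h(\varphi)$ is $\varphi$. Call $\varphi$ *designated* if $h(\varphi)\in T$. All theorems of $L$ and all theorems of $M$ are designated.

If $\alpha\to\beta$ is designated, then $h(\alpha)\le h(\beta)$, and the first coordinates give $\vdash_M\alpha\supset\beta$. This proves (a) from left to right.

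Now assume (a). We derive (b). The formula $\top\to(\alpha\supset\beta)$ is designated iff $h(\alpha)\le h(\beta)$, that is, iff $\alpha\to\beta$ is designated. Designation is truth-functional on $\wedge$ and $\vee$, so $\varphi^*$ is designated iff $\varphi$ is. Thus either side of (b) implies that $\varphi$ is designated.

Conversely, every designated positive $\varphi$ satisfies both sides of (b), by induction on $\varphi$. No variable is designated. Conjunctions and disjunctions follow by $\wedge$- and $\vee$-introduction. If $\alpha\to\beta$ is designated, then $\vdash_M\alpha\supset\beta$. This gives $\vdash_L\alpha\to\beta$ by (a), and $\vdash_M\top\to(\alpha\supset\beta)$ because $1\to1=1$ in $A_M$. ∎

### 3.2 Closed elements: left to right in (c)

By (M1), $C$ is a closure operator on $A_M$, and $\mathsf t$ is closed. Since $C$ preserves joins, the closed elements form a sublattice. It contains every $a\circ b$ by (M2). It contains every $a\to b$ by (3), because (M2) gives

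$$C(a\to b)\circ a\le(a\to b)\circ a\le b.$$

For closed $a$, we have $\mathsf t\le a\to b$ iff $Ca\le b$ iff $a\le b$. So (2) holds, with $T$ the set of closed elements above $\mathsf t$.

If negation is present, put ${\sim}a=\Box\neg a$. By (M3), this equals $\neg\Box a$ and is an order-reversing involution. For closed $a$, (M4) gives

$$\Box a\wedge C{\sim}a\ \le\ C({\sim}a\wedge\Box a)=C0=0.$$

Hence $C{\sim}a\le\neg\Box a={\sim}a$, so ${\sim}a$ is closed.

The closed elements therefore form a relevant algebra. Under the assignment $p\mapsto Cp$, the value of $\varphi$ is $\varphi^\circ$. By the Lemma, $\vdash_L\varphi$ implies $\mathsf t\le\varphi^\circ$. ∎

## 4. The converse: a finite countermodel

Let $L$ be $\mathbf B^+$, $\mathbf B^+_{\circ,\mathsf t}$ or $\mathbf B$, and fix a formula $\varphi$. Let $D$ be the sublattice of $A_L$ generated by the subformulas of $\varphi$, by $\mathsf t$ if present, and by the negations of all these if $\sim$ is present. By distributivity, $D$ is finite. It is closed under $\sim$ when $\sim$ is present.

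Adjoin a new top element to obtain the finite distributive lattice $E=D\cup\{\infty\}$. Each filter of $D$ is the set of upper bounds in $D$ of exactly one element of $E$, with the empty filter corresponding to $\infty$. So we can define and compare elements of $E$ through their upper bounds in $D$.

### 4.1 Implication

Define a product on $E$ by

$$ab\le c\iff a,b\in D\ \text{ and }\ a\le b\to c\text{ in }A_L\qquad(c\in D).\tag{5}$$

By (1), the elements $c$ satisfying the right side form a filter, so $ab$ is well defined. The right side holds for $a\vee a'$ iff it holds for both $a$ and $a'$. By (1), the same is true of $b\vee b'$. Hence the product distributes over binary joins in each argument, and in particular is monotone.

Call $x\in E$ *prime* if $x\le a\vee b$ implies $x\le a$ or $x\le b$. The least element counts as prime. Let $W$ be the set of primes, and put

$$[a]=\{x\in W:x\le a\}.$$

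Each $[a]$ is nonempty. Moreover $a=\bigvee[a]$, since by distributivity a non-prime is the join of two smaller elements. Thus $a\mapsto[a]$ is a lattice embedding of $E$ into $\mathcal P(W)$.

Let $Rxyz$ mean $z\le xy$, and give $\mathcal P(W)$ the operations (4). For nonempty $X,Y\subseteq W$ we have the key identity

$$X\circ Y=\bigcup_{x\in X,\,y\in Y}[xy]=\Big[\bigvee_{x\in X,\,y\in Y}xy\Big]=\Big[\big(\textstyle\bigvee X\big)\big(\bigvee Y\big)\Big].\tag{6}$$

In particular, $\{x\}\circ[b]=[xb]$. So whenever $b$, $c$ and $b\to c$ lie in $D$,

$$x\in[b]\to[c]\iff[xb]\subseteq[c]\iff xb\le c\iff x\le b\to c.$$

That is, $[b]\to[c]=[b\to c]$.

Assign $[p]$ to each variable $p$ of $\varphi$. If $\varphi$ is positive, each subformula $\psi$ then has value $[\psi]$. Take $\varphi=\alpha\to\beta$. If $\vdash_{\mathbf K_2}\alpha\supset\beta$, then $[\alpha]\subseteq[\beta]$, so $\vdash_{\mathbf B^+}\alpha\to\beta$. **This proves (a) and (b) for $\Phi=\varnothing$.**

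### 4.2 Fusion and truth

Interpret $\mathsf t$ as $[\mathsf t]$. If $a$, $b$ and $a\circ b$ lie in $D$, then $ab=a\circ b$ by (3) and (5). So $[a]\circ[b]=[a\circ b]$ by (6).

By (2) and (5), $\mathsf tb=b$ for all $b\in E$. So (6) gives $CX=[\bigvee X]=\bigcup_{x\in X}[x]$ for nonempty $X$. Also $C\varnothing=\varnothing$. Thus $C$ is downward closure in $W$.

This gives (M1) at once. It gives (M2) because the relation $z\le xy$ survives raising $x$ or $y$ and lowering $z$. Since (M0) holds by (4), $\mathcal P(W)$ validates $\mathbf{Mod.B}^+$.

### 4.3 Negation

If $\sim$ is present, define $x^\dagger$ for $x\in W$ by

$$x^\dagger\le c\iff x\not\le{\sim}c\qquad(c\in D).$$

As $x$ is prime, the right side holds for $c\wedge c'$ iff it holds for both $c$ and $c'$. It holds for $c\vee c'$ iff it holds for at least one of them. So $x^\dagger$ is well defined and prime. The definition gives $x^{\dagger\dagger}=x$, and shows that $x\le y$ implies $y^\dagger\le x^\dagger$.

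Put $\Box X=\{x:x^\dagger\in X\}$. Then (M3) holds, and $\Box\neg[c]=[{\sim}c]$ for $c\in D$.

For (M4), suppose $x\in\Box X\cap CY$, so that $x^\dagger\in X$ and $x\le y$ for some $y\in Y$. Then $y^\dagger\le x^\dagger$, so $y\in Y\cap\Box CX$, and hence $x\in C(Y\cap\Box CX)$. Thus $\mathcal P(W)$ validates $\mathbf{Mod.B}$.

### 4.4 Conclusion

In either case of (c), we have $C[p]=[p]$. By induction, $\psi^\circ$ therefore has value $[\psi]$ for every subformula $\psi$ of $\varphi$. If $\vdash_M\mathsf t\supset\varphi^\circ$, then $[\mathsf t]\subseteq[\varphi]$. Hence $\mathsf t\le\varphi$, that is, $\vdash_L\varphi$. **This proves (c).** ∎

## 5. The extra axioms

It remains to prove (a) from right to left when $\Phi\neq\varnothing$. Some of these logics are undecidable (see [6, §1.5]), so we replace the finite lattice $E$ by the filters of $A_L$.

Ideals are defined dually to filters. A filter is *prime* if its complement is an ideal. We use the **prime filter theorem**: in a distributive lattice, a filter disjoint from an ideal extends to a prime filter disjoint from that ideal.

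Let $W$ be the set of prime filters of $A_L$. For filters $F,G$, put

$$FG=\{c:b\to c\in F\text{ for some }b\in G\},\qquad[F]=\{x\in W:F\subseteq x\}.$$

By (1), $FG$ is a filter. Write $[a]=[{\uparrow}a]$, where ${\uparrow}a=\{b:a\le b\}$. The prime filter theorem gives $[F]\subseteq[c]$ iff $c\in F$. In particular, the lattice homomorphism $a\mapsto[a]$ is an embedding.

Let $Rxyz$ mean $xy\subseteq z$, and use (4) again. The counterpart of (6) is

$$\{x\}\circ[G]=[xG].\tag{7}$$

The inclusion $\subseteq$ is clear. For the converse, let $xG\subseteq z\in W$. The set

$$I=\{b:b\to c\in x\text{ for some }c\notin z\}$$

is downward closed and disjoint from $G$. It is an ideal: if $b\to c,\ b'\to c'\in x$ with $c,c'\notin z$, then $(b\vee b')\to(c\vee c')\in x$ and $c\vee c'\notin z$. Extend $G$ to a prime filter $y$ disjoint from $I$. Then $xy\subseteq z$, which proves (7).

As before, $[b]\to[c]=[b\to c]$, since

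$$x\in[b]\to[c]\iff[x({\uparrow}b)]\subseteq[c]\iff c\in x({\uparrow}b)\iff b\to c\in x.$$

So under $p\mapsto[p]$, every positive $\psi$ has value $[\psi]$.

We now check that $\mathcal P(W)$ validates $\Phi^\star$. For each axiom in $\Phi$, read its row from left to right.

| Axiom | For filters | For subsets of $W$ | Substitution |
|---|---|---|---|
| (A7) | $x(yz)\subseteq(xy)z$ | $(X\circ Y)\circ Z\subseteq X\circ(Y\circ Z)$ | $X=P\to Q,\ Y=S\to P,\ Z=S$ |
| (A8) | $y(xz)\subseteq(xy)z$ | $(X\circ Y)\circ Z\subseteq Y\circ(X\circ Z)$ | $X=P\to Q,\ Y=Q\to S,\ Z=P$ |
| (A9) | $x(xy)\subseteq xy$ | $X\circ Y\subseteq X\circ(X\circ Y)$ | $X=(P\to Q)\cap(Q\to S),\ Y=P$ |
| (A10) | $xx\subseteq x$ | $X\subseteq X\circ X$ | $X=P\cap(P\to Q)$ |

*The filter inclusions.* Let $c$ belong to the left side.

- For (A7), there are $b\to c\in x$, $a\to b\in y$ and $a\in z$. The axiom gives $a\to c\in xy$, so $c\in(xy)z$.
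- For (A8), there are $a\to b\in x$, $b\to c\in y$ and $a\in z$, with the same conclusion.
- For (A9), there are $a\to b,\ b\to c\in x$ and $a\in y$. The axiom gives $a\to c\in x$, so $c\in xy$.
- For (A10), there are $b,\ b\to c\in x$, so $c\in x$.

*The set inclusions.* It suffices to treat singletons. By (7), the four right sides are then $[x(yz)]$, $[y(xz)]$, $[x(xy)]$ and $[xx]$. The four left sides are contained in $[(xy)z]$, $[(xy)z]$, $[xy]$ and $[x]$. Now use the filter inclusions and the fact that $F\mapsto[F]$ reverses inclusion.

*The modal axioms.* Make the listed substitutions. Since $(U\to V)\circ U\subseteq V$ for all $U,V$, the four right sides are contained in $Q$, $S$, $S$ and $Q$, respectively. Applying (3) twice for (A7) and (A8), and once for (A9), gives the corresponding member of $\Phi^\star$. For (A10) we already have it.

Thus $\mathcal P(W)$ validates $M$. If $\vdash_M\alpha\supset\beta$, then $[\alpha]\subseteq[\beta]$, so $\vdash_L\alpha\to\beta$. **This proves (a), and hence (b), for every $\Phi$.** ∎
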